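\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}

\advance\hoffset-15mm \advance\textwidth30mm
\advance\voffset-12mm \advance\textheight24mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\CC{{\mathbb C}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\CM{\mathcal C}
\def\g{{\mathfrak g}}
\def\git{/\!\!/}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Infinite transitivity for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth affine Nakajima quiver variety becomes infinitely transitive after multiplication by an affine space. The quiver is arbitrary, and in general the extra factor cannot be omitted. For indivisible dimension vectors in the fundamental region and general parameters, the variety itself has an infinitely transitive open orbit as soon as the quiver has a loop or two independent cycles.
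\end{abstract}
\maketitle

\section{Introduction}
On some affine varieties, any finite set of points can be moved to any other set of the same size by an algebraic automorphism. Such varieties are mostly found one family at a time, and Calogero-Moser spaces form one of these families. They belong to the much larger class of affine quiver varieties. We show that every smooth member of this class has the same property after multiplication by an affine space.

\begin{definition}
Let $Q$ be a finite quiver, loops and multiple arrows being allowed. Let $V$ be the space of its complex representations of dimension vector $\alpha$, with the action of $G=\bigl(\prod_i GL_{\alpha_i}(\CC)\bigr)/\CC^*$. Define
\begin{equation}\label{moment}
\mu\colon V\oplus V^*\to\g^*,\qquad \langle\mu(x,\xi),a\rangle=\xi(ax).
\end{equation}
For $\lambda\in(\g^*)^G=\{(\lambda_i):\sum\lambda_i\alpha_i=0\}$, the {\it affine quiver variety} is
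$$
X_\lambda(Q,\alpha):=\mu^{-1}(\lambda)\git G .
$$
We give it the reduced structure and always assume that it is nonempty.
\end{definition}

Nakajima's framed varieties are of this form, see~\cite[Sec.~1]{CB}. The Calogero-Moser space~$\CM_n$ corresponds to a loop with one more vertex attached, to $\alpha=(n,1)$ and to $\lambda\neq0$. Ginzburg~\cite{Gi} and Bocklandt and Le~Bruyn~\cite{BL} found that smooth affine quiver varieties are infinitesimally homogeneous under the necklace Lie algebra. This raised the problem of their homogeneity under groups of algebraic automorphisms.

\begin{definition}
For an affine variety $X$, let $\SAut(X)$ be the group generated by all algebraic actions of $(\CC,+)$ on~$X$. We call $X$ {\it infinitely transitive} if $\SAut(X)$ is $m$-transitive on~$X$ for every~$m$. Following~\cite{BKK}, we call $X$ {\it stably infinitely transitive} if $X\times\A^N$ is infinitely transitive for some~$N$.
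\end{definition}

Transitivity on $\CM_n$ is due to Berest and Wilson~\cite{BW}, and double transitivity to Berest, Eshmatov and Eshmatov~\cite{BEE}. Our starting point is the following result of Kuyumzhiyan.

\begin{theorem}[{\cite[Theorem 3]{Ku}}]
Every Calogero-Moser space $\CM_n$ is infinitely transitive.
\end{theorem}

Transitivity is also known for the rank two version of~$\CM_n$, see~\cite{BP}, and for the versions attached to cyclic quivers, see~\cite{CEET}. A short proof of the flexibility of~$\CM_n$ is given in~\cite{And}. All these proofs rely on explicit automorphisms of a particular quiver. Their conclusion does not hold for all quivers: for $\widetilde D_4$ one gets a smooth surface~$X$ with trivial $\SAut(X)$, see Remark~\ref{Sharp}.

In Theorem~\ref{MainTheorem}$a)$ we prove that {\it every smooth affine quiver variety is stably infinitely transitive}. The rest of that theorem concerns general~$\lambda$. Part~$b)$ says that two extra variables always suffice to obtain an infinitely transitive open orbit; one variable does not. Part~$c)$ says that no extra variables are needed for such an orbit, except possibly for trees and for some quivers with a single cycle.

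Part $a)$ is deduced from a general criterion, Theorem~\ref{Criterion}. Its simplest case reads as follows. Suppose that one open subset of a smooth affine variety is an affine bundle over the complement of a subset of codimension at least two in~$\A^d$. Then the whole variety is stably infinitely transitive, whatever lies outside that open subset. The criterion also applies to singular Hamiltonian reductions by arbitrary reductive groups (Corollary~\ref{Large}).

The main point is to move a given point outside the good open subset. In Lemma~\ref{Key} we perturb a general linear projection by means of auxiliary variables and complete it to a fibration into affine spaces. Approximation along a general projection goes back to Gabber's presentation lemma~\cite{CHK}, and Banecki~\cite{Ba} used it to reach special points of retract rational varieties. Comparing two fibrations on the same space is Danielewski's trick; see~\cite{Du,Pol} for its use in producing automorphisms after stabilization. Passing from cylinders in a variety to additive group actions on a bundle over it is an idea of~\cite{KPZ,BKK,APS}.

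\section{Geometry of cylinders and of quiver varieties}
Varieties are complex and irreducible. An open subset is {\it big} if its complement has codimension at least two. An {\it affine bundle} is a torsor under a vector bundle. An {\it $\A$-fibration} is a flat affine morphism whose fiber over each scheme point is an affine space over the residue field. By the Quillen-Suslin theorem, an affine bundle followed by an $\A$-fibration is an $\A$-fibration.

Actions of $(\CC,+)$ on an affine variety correspond to locally nilpotent derivations (LNDs). A smooth point is {\it flexible} if the values of LNDs span its tangent space. We use three known theorems.

\begin{itemize}
\item[(F1)] Let $X$ be affine of dimension at least two. Its flexible points, if there are any, form an open orbit of $\SAut(X)$, and the action on this orbit is infinitely transitive~\cite[Sec.~1 and Theorem~2.2]{AFKKZ}.
\item[(F2)] If $S$ is smooth and affine, then every vector bundle on $S\times\A^m$ is pulled back from~$S$, see~\cite{Li}.
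\item[(F3)] If $Y\to B$ is an $\A$-fibration and $B$ is affine, then for some~$m$ the product $Y\times\A^m$ is isomorphic over~$B$ to a vector bundle over $B\times\A^m$, see~\cite[Theorem~3.4]{As}.
\end{itemize}

\begin{definition}
A {\it cylinder} is an open subset identified with $S\times\A^1$, where $S$ is smooth and affine. It carries the vector field $\partial_t$ along~$\A^1$. For a point $x$ of a smooth variety~$X$, consider all cylinders in all products $X\times\A^N$, and the values of~$\partial_t$ at their points lying over~$x$. We denote by $\Cyl_x(X)$ the span of the projections of these vectors to~$T_xX$.
\end{definition}

\begin{lemma}\label{Transfer}
Let $q\colon Y\to X$ be a morphism of smooth varieties, and let $q(y)=x$.

a) If $q$ is an $\A$-fibration or a principal torus bundle, then $\Cyl_x(X)\subset dq(\Cyl_y(Y))$.

b) If $X$ is quasi-affine and $Y$ is an open subset of a vector bundle over~$X$, then $dq(\Cyl_y(Y))\subset\Cyl_x(X)$.
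\end{lemma}

\begin{proof}
a) Take a cylinder $S\times\A^1\subset X\times\A^N$ and its preimage $C\subset Y\times\A^N$. By (F2) and (F3), some $C\times\A^m$ is isomorphic over $S\times\A^1$ to $S'\times\A^1$, where $S'$ is smooth and affine over~$S$. For a torus bundle, (F2) alone gives this. So we get a cylinder whose field $\partial_t$ lifts the given one.

b) We may assume that $Y$ is the whole vector bundle. It is generated by global sections, so there is an affine bundle $X\times\A^r\to Y$ over~$X$. Apply a) to it.
\end{proof}

\begin{lemma}\label{Derivation}
Let $C=S\times\A^1$ be a cylinder in an affine variety~$Y$.

a) For some $r$ there is an LND on $Y\times\A^r$ whose $Y$-component over~$C$ equals $\varphi\,\partial_t$, where the function $\varphi$ does not vanish identically on any fiber $\{y\}\times\A^r$, $y\in C$.

b) If we only require $\varphi\neq0$, then one can take $r=2$.
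\end{lemma}

\begin{proof}
a) Let $a_1,\ldots,a_r$ generate the ideal $I$ of $Y\setminus C$, and put $\ell=\sum a_iu_i$, where the $u_i$ are coordinates on~$\A^r$. Over $C$ the row $(a_i)$ is unimodular. Hence $C\times\A^r$ is the product of the vector bundle $\{\ell=0\}$ over~$C$ and a line with coordinate~$\ell$. By (F2), the field $\partial_t$ lifts to an LND $\partial$ on $C\times\A^r$ with $\partial\ell=0$. Since $\ell$ vanishes over $Y\setminus C$, we have
$$
\CC[C\times\A^r][\ell^{-1}]=\CC[Y\times\A^r][\ell^{-1}].
$$
Therefore $\ell^k\partial$ is an LND on $Y\times\A^r$ for large~$k$, and $\varphi=\ell^k$.

b) Put $F=\CC(S)$ and take a nonzero $a_1\in I$. Each of the finitely many primes of $F[t]$ containing $a_1$ meets $I$ in a proper $\CC$-subspace. So there is $a_2\in I$ coprime to $a_1$ in~$F[t]$. Then $\ell=a_1u_1+a_2u_2$ can be completed to coordinates: $F[t,u_1,u_2]=F[t,\ell,\ell']$. Take the derivative with respect to $t$ in the new coordinates, and clear denominators by a nonzero element of~$\CC[S]$. This gives an LND on $C\times\A^2$ which kills~$\ell$, and we conclude as in~a).
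\end{proof}

\begin{lemma}\label{Flexible}
Let $X^\circ$ be a smooth open subset of an affine variety $X$, and suppose that $\Cyl_x(X^\circ)=T_xX$ for all $x\in X^\circ$. Then for all large~$N$ every point of $X^\circ\times\A^N$ is a flexible point of $X\times\A^N$.
\end{lemma}

\begin{proof}
Fix $x\in X^\circ$. Apply Lemma~\ref{Derivation}$a)$ to finitely many cylinders and conjugate the resulting LNDs by translations. We get LNDs on some $X\times\A^N$ whose values at $(x,0)$ project to a spanning set of~$T_xX$. They have the same property at $(x',0)$ for all $x'$ in a neighborhood of~$x$. Finitely many such neighborhoods cover~$X^\circ$, so one~$N$ serves for all points. It remains to use the translations of~$\A^N$.
\end{proof}

The next lemma produces cylinders through the points of a boundary divisor. The base~$T$ will be needed for quotients by reductive groups. For a variety over~$T$, we identify morphisms to $\A^n$ with $T$-morphisms to $T\times\A^n$.

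\begin{lemma}\label{Key}
Let $T$ be a smooth affine variety and $Z$ an affine variety over~$T$. Let $D\subset Z$ be a closed subset, with reduced structure, whose complement $U$ is affine. Consider morphisms
$$
f=(f_1,\ldots,f_d)\colon U\to\A^d,\qquad \pi\colon Z\to\A^{n-1}\times\A^1,
$$
where $d\geqslant1$, and denote by $t$ the coordinate on~$\A^1$. Let $S\subset T\times\A^{n-1}$ be a principal open subset, and put $D_S=D\cap\pi^{-1}(S\times\A^1)$. Suppose that the following conditions hold.
\begin{itemize}
\item[(i)] The map $f$ is an $\A$-fibration onto $(T\times\A^d)\setminus B$, where $B$ is closed and has codimension at least two in each fiber over~$T$.
\item[(ii)] Some polynomial $\beta\in\CC[T][f_1,\ldots,f_d]$ of total degree~$e$, with invertible coefficient of~$f_1^e$, vanishes on~$B$.
\item[(iii)] The map $\pi$ is \'etale at the points of $D_S$, and it maps $D_S$ isomorphically onto the subscheme $\{g=0\}$ of $S\times\A^1$, where $g\in\CC[S][t]$ is monic.
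\end{itemize}
Then $U\cup D_S$ is a smooth open subset of $Z$, and $d\pi^{-1}(\partial_t)\in\Cyl_z(U\cup D_S)$ for all $z\in D_S$.
\end{lemma}

\begin{proof}
The first assertion follows from (i) and (iii).

Step 1. We approximate $f$ by a function of~$\pi$. Put $h=g\circ\pi$. By (iii), $D_S$ is an open and closed subscheme of $\{h=0\}$. Hence there is a principal open subset $Z_\varepsilon\subset\pi^{-1}(S\times\A^1)$, $\varepsilon\in\CC[Z]$, which contains $D_S$, on which $\pi$ is \'etale, and on which $h$ generates the ideal of~$D_S$. Put $A=\CC[Z_\varepsilon]$. The map $\CC[S][t]\to A/(h^j)$ is surjective for $j=1$, and hence for all~$j$.

Choose $c\geqslant0$ with $f_i\in h^{-c}A$ for all~$i$. The $d\times n$ Jacobian matrix $J=\partial f/\partial\pi$, taken relative to~$T$, has entries in $h^{-c-1}A$. Since $f$ is smooth, $J$ has a right inverse over $A[h^{-1}]$. Thus $JM_0=h^lI_d$ for some matrix $M_0$ over~$A$ and some $l\geqslant0$. Put
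$$
k=l+c+3,\qquad b=k+l,\qquad K=b+c+2 .
$$
For large $m$, the matrix $M=\varepsilon^mh^kM_0$ is regular on $Z$ and vanishes on all of~$D$. We have $JM=\varepsilon^mh^bI_d$. By the surjectivity above, there is a vector $R$ with entries in $g^{-c}\,\CC[S][t]$ such that
\begin{equation}\label{approx}
f-R\circ\pi\in h^KA^d .
\end{equation}

Step 2. We perturb $\pi$. Let $a_1,\ldots,a_r$ generate the ideal of $D$ in $\CC[Z]$. Introduce variables $\nu\in\A^d$ and $\nu_1,\ldots,\nu_r\in\A^n$, so that their total number is $N=d+rn$. On $Z\times\A^N$ put
$$
\eta=M\nu+\sum_j a_j^K\nu_j,\qquad y=\pi+\eta,\qquad w=\frac{R(y)-f}{g(y)^b}.
$$
We compute in the local ring of a point of $D_S\times\A^N$, writing $O(h^j)$ for a multiple of~$h^j$. Since $\eta=O(h^k)$, Taylor's formula gives
\begin{equation}\label{unit}
g(y)=h+g'(\pi)\eta+O(h^{2k})=h\,\bigl(1+O(h^{k-1})\bigr).
\end{equation}
Expanding the regular vector $g^cR$ in the same way and dividing by $g(y)^c$, we obtain
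$$
R(y)=R(\pi)+R'(\pi)\eta+O(h^{2k-c-2}).
$$
By~\eqref{approx}, $R(\pi)=f+O(h^K)$ and $R'(\pi)=J+O(h^{K-1})$. Also $J\eta=\varepsilon^mh^b\nu+O(h^{K-c-1})$. Our choice of exponents gives $2k-c-2=K-c-1=b+1$. Hence $w$ is regular along $D_S\times\A^N$, and
\begin{equation}\label{wnu}
w=\varepsilon^m\nu+O(h).
\end{equation}

Step 3. We show that $(y,w)$ is an $\A$-fibration. Consider the affine open subset $Y=y^{-1}(S\times\A^1)$ of $Z\times\A^N$. Since $y=\pi$ over~$D$, the part of $Y$ lying over $D$ is $D_S\times\A^N$. In particular, $Y$ is smooth. By~\eqref{unit}, the divisor $\{g(y)=0\}$ on $Y$ is the disjoint union of $D_S\times\A^N$ and a divisor~$D'$ lying over~$U$. So $\Omega=Y\setminus D'$ is smooth and affine, and we have a morphism
$$
\Phi=(y,w)\colon\Omega\to E:=S\times\A^1\times\A^d .
$$

On the part of $E$ where $g\neq0$, we can use $f=R-g^bw$ as a coordinate instead of~$w$. Over this part, $\Phi$ is the restriction of the composition
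$$
U\times\A^N\xrightarrow{\ (\mathrm{id},\,y)\ }U\times\A^n\xrightarrow{\ f\times\mathrm{id}\ }T\times\A^d\times\A^n .
$$
The first arrow is an affine bundle, because the $a_j$ have no common zero on~$U$. Thus here $\Phi$ is an $\A$-fibration onto the complement of
$$
B'=\{g\neq0,\ R-g^bw\in B\}.
$$
The scheme-theoretic preimage of $\{g=0\}$ is $D_S\times\A^N$. By~\eqref{wnu}, $\Phi$ acts on it as $(p,\nu,\nu_j)\mapsto(\pi(p),\varepsilon(p)^m\nu)$. By (iii), this is a trivial bundle over $\{g=0\}\subset E$ with fiber~$\A^{N-d}$.

So all nonempty fibers of $\Phi$ are affine spaces of dimension $N-d=\dim\Omega-\dim E$. As both varieties are smooth, $\Phi$ is flat. Its image $E\setminus B'$ is therefore open, and $\Phi\colon\Omega\to E\setminus B'$ is an $\A$-fibration.

Step 4. We find a cylinder in $E\setminus B'$. Substitute $w_1=w_1'-t^L$ with large~$L$, and $w_i=w_i'$ for $i>1$. Then $g^c(R_1-g^bw_1)$ becomes a monic polynomial in~$t$. Its degree exceeds those of $g^c$ and of $g^c(R_i-g^bw_i)$, $i>1$. By (ii), $g^{ce}\beta(R-g^bw)$ is a polynomial in $t$ over $\CC[S][w']$ with invertible leading coefficient. It vanishes on the closed set~$B'$. Hence $B'$ is finite over $S\times\A^d$, with coordinates~$w'$ on~$\A^d$, and its image $B''$ there is closed.

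Let $s\in S$ be the image of~$z$. By (i), the part of $B'$ over $s$ has dimension at most $d-1$. So there is an affine open subset $S'\subset(S\times\A^d)\setminus B''$ which meets $\{s\}\times\A^d$. The cylinder $S'\times\A^1$ lies in $E\setminus B'$ and contains a point over~$\pi(z)$. Any preimage $\omega\in\Omega$ of this point lies over~$z$. By Lemma~\ref{Transfer}$a)$, the space $\Cyl_\omega(\Omega)$ contains a vector which $dy$ sends to~$\partial_t$. Since $\eta=O(h^2)$, we have $dy=d\pi$ at~$\omega$. It remains to apply Lemma~\ref{Transfer}$b)$ to $\Omega\to U\cup D_S$.
\end{proof}

Condition (iii) will come from a general linear projection. The following lemma is a standard part of the proof of Gabber's presentation lemma.

\begin{lemma}\label{Projection}
Let $Z$ be a closed subvariety of dimension $n\geqslant2$ in a vector space~$W$, and let $Z^\circ\subset Z$ be a big smooth open subset. Let $D\subset Z$ be closed of pure codimension one, and let $z\in D\cap Z^\circ$. A general linear map $\pi=(\sigma,t)\colon W\to\A^{n-1}\times\A^1$ has the following properties. The projective closure of $D$ does not meet $\PP(\ker\sigma)$ at infinity, so the set $F=D\cap\sigma^{-1}(\sigma(z))$ is finite. Moreover, $F\subset Z^\circ$, the map $\pi|_Z$ is \'etale at the points of~$F$, and $t$ is injective on~$F$.
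\end{lemma}

\begin{proof}
The part of the closure of $D$ at infinity has dimension $n-2$, which gives the first property. For $p\neq z$, the maps $\sigma$ with $\sigma(p)=\sigma(z)$ form a linear space of codimension $n-1$. Since $\dim(D\setminus Z^\circ)\leqslant n-2$, we get $F\subset Z^\circ$ for general~$\sigma$. If $p\in Z^\circ$, then a general member of this linear space is surjective on~$T_pZ$. Since $\dim D=n-1$, a general $\sigma$ is surjective on $T_pZ$ for all $p\in F\setminus\{z\}$, and clearly also for $p=z$. Finally, a general $t$ separates the points of $F$ and is nonzero on the lines $\ker\sigma\cap T_pZ$, $p\in F$.
\end{proof}

We turn to quiver varieties. Let $V_r\subset V$ be the set of vectors with $r$-dimensional stabilizer. For $x\in V_r$, the linear map $\mu(x,\cdot)$ has corank~$r$. In particular, the part of $\mu^{-1}(\lambda)$ over $V_0$ is an equivariant affine bundle over~$V_0$.

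Denote by $(\,,)$ the symmetrized Euler form of $Q$ and by $e_i$ the coordinate vectors. The {\it fundamental region} consists of the nonzero dimension vectors $\alpha$ with connected support such that $(\alpha,e_i)\leqslant0$ for all~$i$. Recall that $X_\lambda(Q,\alpha)$ does not depend on the orientation of~$Q$.

\begin{lemma}\label{Quiver}
Every smooth affine quiver variety is a product of varieties $X_\lambda(Q,\alpha)$ such that $\mu^{-1}(\lambda)$ is smooth and irreducible, $G$ acts on it freely, and one of the following holds:
\begin{itemize}
\item[(A)] the subset $V_0\subset V$ is big;
\item[(B)] an open subset of $X_\lambda(Q,\alpha)$ is an affine bundle over a big open subset of an affine space.
\end{itemize}
\end{lemma}

\begin{proof}
We use Crawley-Boevey's decomposition theorem~\cite{CB2} and Le~Bruyn's description of the smooth locus~\cite[Theorem~3.2]{LB}; see also~\cite[Sec.~1]{BS}. They show that a smooth affine quiver variety is a product of ones for which all representations of the doubled quiver in $\mu^{-1}(\lambda)$ are simple. This condition is equivalent to the freeness of the $G$-action on $\mu^{-1}(\lambda)$. Under it, $\mu^{-1}(\lambda)$ is smooth, and it is irreducible by~\cite[Theorem~1.2]{CB}.

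We assume this condition, discard the vertices with $\alpha_i=0$, and use induction on $\sum\alpha_i$ plus the number of arrows. The quiver is connected. If it has no arrows, there is nothing to prove.

Suppose that $Q$ is a union of two subquivers, each having an arrow, which share only one vertex~$j$ and no arrows, and that $\alpha_j=1$. Then $G\cong\prod_{i\neq j}GL_{\alpha_i}$, $V$ and $\mu$ all split into two factors, and induction applies. So we assume that $Q$ does not split in this way.

Suppose that $(\alpha,e_i)>0$. Then there is no loop at~$i$. In a simple representation, the total map out of the space at $i$ is injective, and the total map into it is surjective. With suitable signs their composition is $\lambda_i$, so $\lambda_i=0$ would give $(\alpha,e_i)\leqslant0$. Hence $\lambda_i\neq0$. The reflection functor at $i$ now gives an isomorphic quiver variety with smaller $\alpha$, again with only simple representations~\cite[Sec.~2]{CB}. So we may assume that $\alpha$ lies in the fundamental region.

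If $\mu^{-1}(0)$ contains a simple representation, then it is irreducible of dimension $2\dim V-\dim G$ by~\cite[Theorem~1.2]{CB}. Its part over $V_r$ has dimension $\dim V_r+\dim V-\dim G+r$. Hence $V_0$ is dense, and $\codim V_r\geqslant r+1$ for $r\geqslant1$. This is~(A).

Otherwise \cite[Theorem~8.1]{CB}, applied with zero parameter, leaves three cases. Here $\delta$ denotes the minimal imaginary root of an extended Dynkin quiver, and $m\geqslant2$.
\begin{itemize}
\item[(I)] $Q$ is extended Dynkin and $\alpha=m\delta$.
\item[(II)] Removing some arrow disconnects $Q$, and both its ends have dimension one.
\item[(III)] Removing some arrow disconnects $Q$. One of its ends, $j$, has dimension one. The other end, $k$, is an extending vertex of an extended Dynkin component $Q'$, on which $\alpha$ equals $m\delta$.
\end{itemize}
In case (I), $\mu^{-1}(\lambda)$ would contain direct sums of representations of dimension~$\delta$. In case (II), $Q$ is a single arrow because it does not split, and then $\alpha$ is not in the fundamental region. So we are in case (III), and $Q$ consists of $Q'$ and one arrow $j\to k$.

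If $Q'$ is a loop, let $V^s\subset V$ consist of the matrices with a cyclic vector; then $V^s/G=\A^m$. If not, orient $Q'$ without oriented cycles. Its representations of dimension $m\delta$ which are semistable for the defect have moduli space~$\PP^m$, see~\cite{DL}. Let $V^s$ consist of such representations together with a vector at~$k$ lying in no proper subrepresentation of defect zero. Then $V^s\to V^s/G$ is a principal bundle, and $V^s/G$ is projective over~$\PP^m$, see~\cite[Sec.~3]{ER}.

A general point of $\PP^m$ is a sum of $m$ non-isomorphic stable representations of dimension $\delta$ with no extensions between them. The vector at $k$ must have a nonzero component in each summand. Since $\delta_k=1$, it is unique up to an automorphism. Thus $V^s/G\to\PP^m$ is proper and birational, and so it is an isomorphism over a big open subset.

In both cases $V^s/G$ contains a big open subset of~$\A^m$. The part of $\mu^{-1}(\lambda)$ over $V^s$ descends to an open subset of $X_\lambda(Q,\alpha)$ which is an affine bundle over $V^s/G$. This gives~(B).
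\end{proof}

\section{Main results}

We first prove the general criterion.

\begin{theorem}\label{Criterion}
Let a reductive group $G$ act on an affine variety $Z$, and put $X=Z\git G$. Let $Z^\circ\subset Z$ be a big invariant open subset which consists of smooth points with closed orbits and trivial stabilizers. Suppose that an invariant open subset $U\subset Z^\circ$ is an equivariant affine bundle over a big open subset of a $G$-module~$V$.

Then for all large $N$ the set $(Z^\circ/G)\times\A^N$ lies in an open orbit of $\SAut(X\times\A^N)$, and the action on this orbit is infinitely transitive. In particular, if $Z^\circ=Z$, then $X$ is stably infinitely transitive.
\end{theorem}

\begin{proof}
By Luna's slice theorem, $X^\circ=Z^\circ/G$ is a smooth open subset of~$X$, and $Z^\circ\to X^\circ$ is a principal bundle. Fix $p\in Z^\circ$ with image $x\in X^\circ$. By Lemma~\ref{Flexible} and (F1), it is enough to show that $\Cyl_x(X^\circ)=T_xX$. Multiplying $Z$ and $V$ by $\A^1$ if necessary, we assume that $V\neq0$.

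Step 1. We make the complement of $U$ into a divisor. Choose an equivariant morphism $a\colon Z\to L$ to a $G$-module of dimension at least two, with $a^{-1}(0)=Z\setminus U$. Let $P\subset\End L$ be the smooth affine variety of projectors of rank one. Put
$$
Z_1=Z\times P,\qquad Z_1^\circ=Z^\circ\times P,\qquad D=\{(p',\rho)\in Z_1:\rho\,a(p')=0\}.
$$
The set $D$ is the zero set of a nonzero section of a line bundle. So it has pure codimension one, and $U_1=Z_1\setminus D$ is affine. At a point of $U_1$ we can write uniquely $\rho=v\otimes v'$ with $v'(a(p'))=1$ and $v'(v)=1$. Choosing first $v'$ and then~$v$, we see that $U_1\to U$ is a composition of two equivariant affine bundles. Finally, choose $\rho$ such that $z=(p,\rho)$ lies in~$D$.

Step 2. We replace the group action by a base. Embed $Z_1$ equivariantly as a closed subvariety of a $G$-module~$W$. Put $\Gamma=GL(W)\times GL(V)$ and $T=\Gamma/G$. This is a smooth affine variety with a base point~$o$. For a $G$-variety $Y$ write $\widetilde Y=\Gamma\times^GY$. It is a bundle over $T$ whose fiber over $o$ is~$Y$. We have $\widetilde W=T\times W$ and $\widetilde V=T\times V$, and the same holds for the projective completions of $W$ and~$V$.

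We apply Lemma~\ref{Key} to $\widetilde D\subset\widetilde Z_1$, replacing $T$ by a small affine neighborhood of~$o$. Let $B\subset V$ be the complement of the image of~$U$. The map $\widetilde U_1\to(T\times V)\setminus\widetilde B$ is a composition of three affine bundles, so (i) holds.

Choose coordinates $f_i$ on $V$ such that the point at infinity of the first axis is not in the projective closure~$\overline B$. There is a homogeneous polynomial over $\CC[T]$ which vanishes on the closed set $\Gamma\times^G\overline B$, but not at this point of the fiber over~$o$. Its dehomogenization gives (ii) near~$o$.

Step 3. Take $\pi=(\sigma,t)$ as in Lemma~\ref{Projection} for $z\in D\subset Z_1$, and extend it to $T\times W$. Put $s=(o,\sigma(z))$. Over a neighborhood of~$o$, the closed set $\Gamma\times^G\overline D$ misses the center of the projection~$\sigma$. Hence over this neighborhood $\widetilde D\to T\times\A^{n-1}$ is finite, where $n=\dim Z_1$. Its fiber over $s$ is the set~$F$.

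The points of $F$ lie in $\widetilde Z_1^\circ$. The map $\pi\colon\widetilde Z_1\to T\times\A^n$ is \'etale at these points and injective on~$F$. By finiteness and Nakayama's lemma, $s$ has a principal open neighborhood~$S$ such that $\widetilde D_S\subset\widetilde Z_1^\circ$, the map $\pi$ is \'etale along $\widetilde D_S$, and $\pi\colon\widetilde D_S\to S\times\A^1$ is a closed embedding. Its image is a reduced hypersurface, finite over the smooth variety~$S$. So it is defined by a monic polynomial, and (iii) holds.

By Lemma~\ref{Key}, the space $\Cyl_z(\widetilde Z_1^\circ)$ contains the line $\ker\sigma\cap T_zZ_1$. As $\sigma$ varies, these lines span $T_zZ_1$. Therefore
\begin{equation}\label{fiber}
T_zZ_1\subset\Cyl_z(\widetilde Z_1^\circ).
\end{equation}

Step 4. We descend to $X^\circ$. The set $P'=\{(v,v')\in L\oplus L^*:v'(v)\neq0\}$ is an equivariant principal $(\CC^*)^2$-bundle over~$P$. Hence $Y=\Gamma\times^G(Z^\circ\times P')$ is a principal torus bundle over~$\widetilde Z_1^\circ$. On the other hand, $Y$ is an open subset of the vector bundle over $X^\circ$ associated with the $G$-module $\End W\oplus\End V\oplus L\oplus L^*$, where $G$ acts on the first two summands by right multiplication. By both parts of Lemma~\ref{Transfer} and by~\eqref{fiber}, $\Cyl_x(X^\circ)$ contains the image of $T_zZ_1$. This image is all of~$T_xX$.
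\end{proof}

Here is our main result.

\begin{theorem}\label{MainTheorem}
a) Every smooth affine quiver variety is stably infinitely transitive.

b) Let $\alpha$ be an indivisible vector in the fundamental region with all $\alpha_i>0$, and put $X=X_\lambda(Q,\alpha)$. For $\lambda$ in a dense Zariski open subset of $(\g^*)^G$, the group $\SAut(X\times\A^2)$ has an open orbit and acts on it infinitely transitively.

c) In the setting of b), the same is true for $\SAut(X)$ if the underlying graph of $Q$ has a loop, or two distinct cycles, or a cycle along which all $\alpha_i\geqslant2$.
\end{theorem}

For an indivisible root and general $\lambda$, reflection functors bring the quiver variety to the form considered in b), unless it is a point.

\begin{proof}
a) A product of flexible points is flexible. So by (F1) it is enough to treat the factors in Lemma~\ref{Quiver}. In case (A), apply Theorem~\ref{Criterion} to $Z=Z^\circ=\mu^{-1}(\lambda)$, with $U$ the preimage of~$V_0$. In case (B), apply it to the quiver variety itself and the trivial group.

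\medskip
We prove b) and c) together. By (F1), it suffices to find one flexible point. Since $\alpha$ is indivisible, for general $\lambda$ all representations in $Z=\mu^{-1}(\lambda)$ are simple. So $Z\to X$ is a principal bundle, and $\dim X=2(\dim V-\dim G)$.

Step 1. We construct two families of cylinders in~$X$. By a theorem of Kac, general vectors of $V$ and of $V^*$ have trivial stabilizers, for any orientation of~$Q$; see~\cite{KR}. Hence a dense invariant open subset of $V$ is a principal bundle over a smooth affine variety~$M$. Its preimage in $Z$ descends to an open subset of $X$ which is an affine bundle over~$M$. After shrinking~$M$, this bundle is trivial. So at a general point of~$X$, the fields $\partial_t$ of cylinders span the tangent space to the fiber. This space is the image of
$$
E_1=\{(0,\dot\xi):\mu(x,\dot\xi)=0\}\subset T_{(x,\xi)}Z .
$$
Exchanging $V$ and $V^*$, we get the same for $E_2=\{(\dot x,0):\mu(\dot x,\xi)=0\}$.

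Step 2. We show that for general $\lambda$ the images of $E_1$ and $E_2$ span the tangent space at a general point of~$X$. Consider the bilinear form $\xi(a'ax)$ in $a,a'\in\g$. Suppose that it is nondegenerate. If $(ax,a\xi)\in E_1\oplus E_2$, then $\mu(ax,\xi)=0$, and so $a=0$. Thus $E_1\oplus E_2$ injects into the tangent space of~$X$, and the dimensions agree.

Now we find a point where the form is nondegenerate. The derived group $G'$ is semisimple and has trivial general stabilizer on~$V$. By Popov's criterion~\cite{Po}, its general orbit is closed. Take a vector $x$ with trivial $G$-stabilizer which has minimal length in its $G'$-orbit, for the standard Hermitian product, and put $\xi=\langle\,\cdot\,,x\rangle$. By minimality, $\mu(x,\xi)$ vanishes on the Lie algebra of~$G'$, so it belongs to~$(\g^*)^G$. The form is nondegenerate at $(x,\xi)$, because $\xi(a^*ax)=\|ax\|^2>0$ for $a\neq0$. Nondegeneracy is an open condition, and $\mu$ is a submersion at $(x,\xi)$. Hence the condition holds at some point of $\mu^{-1}(\lambda)$ for all $\lambda$ in a dense open subset of~$(\g^*)^G$.

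Step 3. By Steps 1 and 2 and Lemma~\ref{Derivation}$b)$, a general point of $X\times\A^2$ is flexible. This proves~b).

If $Q$ has a loop, then the trace of this loop splits off a trivial summand: $V=V'\oplus\CC$. Hence $X=X'\times\A^2$, where $X'$ is the reduction of $V'\oplus V'^*$. Steps 1 and 2 apply to $V'$ without change, so a general point of $X$ is flexible.

Step 4. In the other two cases of c), we can orient $Q$ so that $\CC[V]^G$ contains algebraically independent functions $F_1,F_2$. Indeed, a graph with two distinct cycles contains either two cycles without common edges or three internally disjoint paths with the same ends. In both situations two distinct cycles can be oriented simultaneously. Their traces have non-proportional multidegrees in the arrows, so they are independent. For a cycle with all $\alpha_i\geqslant2$, we take the traces of the cycle and of its square.

By generic smoothness, there is a nonzero polynomial $\psi$ in $F_1,F_2$ such that $(F_1,F_2)$ is a submersion on $\{\psi\neq0\}\subset V$. On this affine open set there are vector fields $\theta_1,\theta_2$ with $\theta_jF_i=\delta_{ij}$. By averaging, we make them $G$-invariant. The transformations
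$$
(x,\xi)\mapsto(x,\ \xi+c_1\,d_xF_1+c_2\,d_xF_2)
$$
define an action of $\CC^2$ on~$X$. On $X_\psi=\{\psi\neq0\}$, this action shifts the function $s_j=\xi(\theta_j(x))$ by~$c_j$. Therefore $X_\psi\cong Y\times\A^2$, where $Y=\{s_1=s_2=0\}$.

Over a dense open subset of $M$, the variety $Y$ is an affine subbundle of codimension two in the bundle of Step~1. Apply Lemma~\ref{Derivation}$b)$ to the cylinders along its fibers, and add the translations of~$\A^2$. We get LNDs on $X_\psi$ which span the image of $E_1$ at a general point. Each of them kills the invertible function~$\psi$, so after multiplication by a power of $\psi$ it becomes an LND on~$X$. Reversing all arrows, we do the same for~$E_2$. By Step~2, a general point of $X$ is flexible.
\end{proof}

\begin{remark}\label{Sharp}
Known facts show that the extra factor in a) cannot be dropped, and that $\A^2$ in b) cannot be replaced by~$\A^1$. Take $Q=\widetilde D_4$, $\alpha=\delta$ and general~$\lambda$. By~\cite{CBH}, the algebra $\CC[X]$ is filtered, with associated graded algebra $\CC[u,v]^H$, where $H$ is the quaternion group. A nonzero LND on $X$ would give a nonzero homogeneous LND of $\CC[u,v]^H$, and hence an $H$-invariant one of $\CC[u,v]$. The kernel of the latter is generated by a linear form, whereas $H$ preserves no line. So $\SAut(X)$ is trivial. By~\cite[Theorem~2.24]{Fr}, the group $\SAut(X\times\A^1)$ then preserves every fiber of the projection to~$X$.
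\end{remark}

Theorem~\ref{Criterion} is not limited to quivers or to smooth quotients.

\begin{corollary}\label{Large}
Let $V$ be a module over a reductive group~$G$. Suppose that the vectors with closed orbits and trivial stabilizers form a big open subset, and that $\codim V_r\geqslant r+2$ for all $r\geqslant1$. Define $\mu$ by~\eqref{moment}, take any $\lambda\in(\g^*)^G$, and put $X=\mu^{-1}(\lambda)\git G$. Let $X^\circ\subset X$ be the set of closed orbits with trivial stabilizers. Then for large~$N$ the set $X^\circ\times\A^N$ lies in an infinitely transitive orbit of $\SAut(X\times\A^N)$.
\end{corollary}

\begin{proof}
Let $U\subset Z=\mu^{-1}(\lambda)$ be the preimage of the big open subset in the statement. It is an equivariant affine bundle over that subset, and its orbits are closed and free. Every component of $Z$ has dimension at least $2\dim V-\dim G$, while our assumptions give $\dim(Z\setminus U)\leqslant2\dim V-\dim G-2$. So $Z$ is irreducible and $U$ is big. The union $Z^\circ$ of all closed free orbits is open and contains~$U$. It is smooth, since $\mu$ is a submersion there. Apply Theorem~\ref{Criterion}.
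\end{proof}

These hypotheses say that $V$ is $2$-large in the sense of Schwarz~\cite{Sch}, with trivial principal isotropy group.

\medskip
\emph{Final remarks.}
The automorphisms constructed here need not preserve the symplectic form or come from the path algebra. Thus we make no claim about the group of path algebra automorphisms considered in~\cite{BL}.

The number $N$ given by the proof of Theorem~\ref{MainTheorem}$a)$ grows with~$\alpha$. We do not know whether $N=2$ always suffices, nor whether the open orbit in Theorem~\ref{MainTheorem}$c)$ is always the whole variety.

\end{document}
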